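\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newtheorem{problem}{Problem}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\GL}{\operatorname{GL}}
\begin{document}
\begin{center}
{\Large\bf Hilbert's fifth problem for one-dimensional\\[2mm]
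Lie groups over local fields\\[2mm]
of positive characteristic}\\[6mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
For every $k\in\N\cup\{\infty\}$, we characterize in group-theoretic terms
the topological groups that are locally isomorphic to one-dimensional
$C^k$-Lie groups over a local field of characteristic~$p$.
A pro-$p$ group is a one-dimensional smooth Lie group if and only if
it is second countable and not finitely generated; it is then a smooth Lie
group of every positive dimension. For finite~$k$, the answer
depends on the widths of central series, and it is the same for all $k\geq 2$.
The free pro-$p$ group of rank~$r$ is a one-dimensional $C^k$-Lie group
if and only if $k<r$.
\end{abstract}
{\footnotesize Subject classification: 22E20 (main); 20E18, 22D05, 26E30.}\\[4mm]
\begin{center}
{\large\bf Introduction}
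\end{center}
Hilbert's fifth problem asks which topological groups are Lie groups.
Over the reals it was solved by Gleason, Montgomery and Zippin \cite{MZ},
and over~$\Q_p$ by Lazard~\cite{Laz}, whose criteria concern filtrations
of an open pro-$p$ subgroup. In both cases the degree of differentiability
is irrelevant; for $p$-adic groups this is due to Gl\"ockner~\cite{ANA}.

In positive characteristic there is a substantial theory of analytic groups
(see \cite{LS}, \cite{JZK}), but an analogue of Lazard's theorem has been
missing, as pointed out in~\cite{ANA}. Moreover, the degree of
differentiability now matters. Gl\"ockner~\cite{Glo} constructed
one-dimensional smooth Lie groups that are not analytic, and
one-dimensional $C^k$-Lie groups that are not $C^{k+1}$.
His examples all contain the additive group of the field as an open
subgroup, and he asked whether anything new happens locally.

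We solve the local form of Hilbert's fifth problem in dimension one, for all
degrees of differentiability. Every Lie group over a local field of
characteristic~$p$ has an open, second countable pro-$p$ subgroup
(see~{\bf\ref{balls}}), so it suffices to treat such groups.
By an \emph{elementary series} of a pro-$p$ group~$G$ we mean a sequence
\[
G=N_0>N_1>N_2>\cdots
\]
of open normal subgroups such that each $N_s/N_{s+1}$ is elementary
abelian and central in $G/N_{s+1}$. The intersection of the $N_s$ need not
be trivial. The numbers $w_s:=\dim_{\F_p}N_s/N_{s+1}$ are the
\emph{widths} of the series.\\[4mm]
{\bf Main Theorem.}
{\em Let $\K$ be a local field of characteristic $p>0$ and $G$ an infinite,
second countable pro-$p$ group. All Lie groups are taken over~$\K$.
\begin{itemize}
\item[\rm(a)]
$G$ admits a one-dimensional smooth Lie group structure if and only if
$G$ is not topologically finitely generated.
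\item[\rm(b)]
Let $2\leq k<\infty$. Some open subgroup of~$G$ admits a one-dimensional
$C^k$-Lie group structure if and only if some open subgroup of~$G$ has an
elementary series with
\begin{equation}\label{expo}
\liminf_{s\to\infty}\;\frac{w_s}{w_0+\cdots+w_{s-1}}\;>\;0\,.
\end{equation}
\item[\rm(c)]
$G$ admits a one-dimensional $C^1$-Lie group structure if and only if
$G$ has an elementary series with $w_s\to\infty$.
\item[\rm(d)]
The free pro-$p$ group of finite rank~$r$ admits a one-dimensional
$C^k$-Lie group structure if and only if $k<r$.
\end{itemize}
In each case, if the condition holds, then structures of the stated class
exist in every positive dimension.}\\[4mm]
Part~(a) reverses the $p$-adic situation, where compact Lie groups are
always finitely generated. For instance, the free pro-$p$ group of countably
infinite rank and the Galois group of the maximal pro-$p$ extension of~$\Q$
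are smooth Lie groups, and the automorphism group of the $3$-regular tree is
locally a smooth Lie group over $\F_2(\!(X)\!)$.
Part~(b) contains a regularity theorem, since~(\ref{expo}) does not
involve~$k$: a group that is locally a one-dimensional $C^2$-Lie group is
locally a one-dimensional $C^k$-Lie group for each finite~$k$.
This cannot be extended to $k=\infty$, by~(a) and~(d), nor can $C^2$ be
weakened to~$C^1$ (Example~\ref{wreath}).

For finite~$k$, the same criteria govern all dimensions unless the group has
an infinite linear quotient (Theorem~\ref{higher}). Over $\F_p(\!(X)\!)$
this settles the problem in all dimensions for hereditarily just infinite
groups (Corollary~\ref{hji}). We do not classify finitely generated smooth Lie
groups of dimension greater than one.

The analytic idea behind our constructions comes from \cite{Glo} and
\cite{Sch}: a map with sufficiently small increments is~$C^k$.
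In \cite{Glo} it is applied to automorphisms of $\F_q[\![X]\!]$.
We apply it to the group law of an arbitrary pro-$p$ group, written in
coordinates adapted to a chain of normal subgroups
(Section~\ref{secreal}). The required chains are built in
Section~\ref{secchain}, using Lubotzky and Mann's powerful
$p$-groups~\cite{LM} for part~(b). The obstructions in
Section~\ref{secobs} come from the jets of inner automorphisms and from a
count akin to the classical bounds for Schur multipliers~\cite{GNY}.

\section{Preliminaries and Notation}

\begin{numba}
{\bf Conventions.}
We write $\K=\F_q(\!(X)\!)$ with $q=p^e$, put $\bO=\F_q[\![X]\!]$, normalize
$|X|=q^{-1}$, and use the maximum norm on~$\K^d$.
We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.
Lie groups are finite-dimensional, and a Lie group structure on a
topological group is required to induce the given topology.
Generation of profinite groups is meant topologically.
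\end{numba}

\begin{numba}\label{calc}
We use the calculus of \cite{BGN}, as does \cite{Glo}.
A continuous map $f$ on an open subset of $\K^a$ is $C^1$ if
$(f(x+ty)-f(x))/t$ extends to a continuous map $f^{[1]}(x,y,t)$, defined also
for $t=0$. It is $C^{k+1}$ if $f^{[1]}$ is~$C^k$, and smooth if it is $C^k$ for
all~$k$.

By \cite[Theorem~A]{COM}, a map $f\colon\bO^a\to\K^d$ is $C^k$ if and only if
the following holds whenever $j_1+\cdots+j_a\leq k$: the iterated divided
difference of~$f$, of order $j_i$ in the $i$-th variable, extends continuously to
$\bO^{j_1+1}\times\cdots\times\bO^{j_a+1}$.
\end{numba}

\begin{numba}
Let $G$ be a pro-$p$ group and let $A,B$ be closed normal subgroups.
We write $A^p$ and $[A,B]$ for the closed subgroups generated by the
respective powers and commutators, and put
\[
A^*:=A^p[A,G]\,,\qquad\quad
\ell(A):=\log_p[G:A]\quad\mbox{if $A$ is open.}
\]
Both notations refer to the ambient group under consideration.
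A non-trivial normal subgroup $A$ of a finite $p$-group satisfies $A^*\neq A$. Hence
\begin{equation}\label{naka}
A\leq BA^*\ \mbox{ with $B$ open}\quad\Longrightarrow\quad A\leq B\,.
\end{equation}
Modulo $[A,B]^*$, the commutators $[a,b]$ are central and of order dividing~$p$,
so that $[a^p,b]\equiv[a,b]^p\equiv 1$. Thus
\begin{equation}\label{pow}
[A^p,B]\;\leq\;[A,B]^*\,.
\end{equation}
The Frattini subgroup $\Phi(G)=G^*$ is open if and only if $G$ is finitely
generated. In that case all open subgroups of~$G$ are finitely generated.
\end{numba}

\begin{numba}\label{facts}
We shall use four results from group theory.
\begin{itemize}
\item[(F1)]
If a nilpotent group $P$ is generated by $x_1,\ldots,x_r$, then each element of
$[P,P]$ has the form $[g_1,x_1]\cdots[g_r,x_r]$ with $g_i\in P$
\cite[Lemma~1.23]{DDMS}.
\item[(F2)]
A finite $p$-group $P$ is \emph{powerful} if $[P,P]\leq P^p$ for odd~$p$,
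or $[P,P]\leq P^4$ for $p=2$. In that case, each subgroup of~$P$ can be generated
by $\log_p[P:P^p]$ elements (\cite{LM}; \cite[Theorem~2.9]{DDMS}).
\item[(F3)]
The Zassenhaus filtration $(D_i)_{i\geq1}$ of the free pro-$p$ group of
rank $r\geq2$ consists of open normal subgroups with $[D_i,D_j]\leq D_{i+j}$ and
$D_i^p\leq D_{pi}$. It satisfies $\dim_{\F_p}D_i/D_{i+1}\sim r^i/i$, by the
Witt-type formula for these dimensions (see~\cite{MRT}).
\item[(F4)]
A finitely generated profinite torsion group is finite (Zelmanov~\cite{Zel}).
\end{itemize}
\end{numba}

\section{Lie group structures obtained from chains}\label{secreal}

The first lemma is a version in several variables of the criterion used in
\cite[Lemma~2.1]{Glo}.

\begin{la}\label{flat}
Let $k\in\N$, $f\colon\bO^a\to\bO^d$ and $\omega\colon\N_0\to\N_0$.
Suppose that $\omega(n)-kn\to\infty$ and that, for all large~$n$,
\[
\|x-y\|\leq q^{-n}\quad\Longrightarrow\quad\|f(x)-f(y)\|\leq q^{-\omega(n)}.
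\]
Then $f$ is $C^k$.
\end{la}
\begin{proof}
Let $\pi_n\colon\bO^a\to\bO^a$ delete all terms of degree $\geq n$, and set
$g_n:=f\circ\pi_{n+1}-f\circ\pi_n$. Then $f=f\circ\pi_0+\sum_ng_n$.
Each $g_n$ is constant on the cosets of $X^{n+1}\bO^a$, hence smooth, and
$\|g_n\|_\infty\leq q^{-\omega(n)}$ for large~$n$.

Let $g$ be a function of one variable that is constant on the cosets of
$X^{n+1}\bO$. We claim that its divided difference of order~$j$ is bounded by
$q^{nj}\|g\|_\infty$. For $j\geq1$, it vanishes if all its arguments lie in one coset.
Otherwise, by symmetry, we may assume that the first two arguments have
distance at least~$q^{-n}$. The claim then follows from the recursive
definition of divided differences, by induction on~$j$.

Applying this in each variable in turn, we see that the divided differences
of~$g_n$ of total order at most~$k$ are bounded by $q^{kn-\omega(n)}$, which tends to~$0$.
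Their sums therefore converge uniformly, and {\bf\ref{calc}} applies.
\end{proof}

\begin{defn}
A \emph{chain} in a pro-$p$ group $G$ is a descending sequence $(H_n)_{n\geq0}$ of
open normal subgroups with $\ell(H_n)\to\infty$. It is a \emph{flag} if
$\ell(H_n)=n$ for all~$n$. A chain has \emph{order} $k\in\N$ if there is a function
$h\colon\N_0\to\N_0$ such that
\begin{equation}\label{order}
H_n^*\leq H_{h(n)}\ \mbox{ for large $n$,}\qquad
\ell(H_{h(n)})-k\,\ell(H_{n+1})\to\infty\,.
\end{equation}
It has order~$\infty$ if it has order~$k$ for each $k\in\N$.
\end{defn}

For a flag, the second condition in (\ref{order}) says that $h(n)-kn\to\infty$.
Every chain can be refined to a flag by deleting repetitions and inserting normal
subgroups, since chief factors of finite $p$-groups have order~$p$.
This preserves the order. Indeed, $H_{n+1}\leq H\leq H_n$ implies
$H^*\leq H_{h(n)}$ and $\ell(H)\leq\ell(H_{n+1})$.

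A chain may have a large intersection. The next lemma removes it by inserting
the missing factors at widely separated places.

\begin{la}\label{complete}
Let $k\in\N\cup\{\infty\}$. If a second countable pro-$p$ group $G$ has a chain of
order~$k$, then it has a flag of order~$k$ with trivial intersection.
\end{la}
\begin{proof}
Let $(G_n)$ be a flag of order~$k$, and let $h(n)$ be the largest $m\leq n^2$ with
$G_n^*\leq G_m$. Then $h(n)-kn\to\infty$ if $k$ is finite, and
$h(n)/n\to\infty$ if $k=\infty$. As $G$ is infinite and second countable, it
also has a flag $(O_i)$ with trivial intersection. Note that $O_i^*\leq O_{i+1}$.

Choose integers $1<n_1<n_2<\cdots$ with $n_{j+1}>n_j^2$, and let $i(n)$ be the
number of $j$ with $n_j\leq n$. Then $i(n)\leq n$ and $i(n^2)\leq i(n)+1$.
If $k$ is finite, we let the $n_j$ grow so fast that
\[
h(n)-kn-k\,i(n+1)\to\infty\,.
\]
The groups $H_n:=G_n\cap O_{i(n)}$ form a chain with trivial intersection, and
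\[
H_n^*\leq G_{h(n)}\cap O_{i(n)+1}\leq H_{h(n)}\,,\qquad
n\leq\ell(H_n)\leq n+i(n)\,.
\]
Hence $(H_n)$ has order~$k$. Now refine it to a flag.
\end{proof}

\begin{prop}\label{realize}
Let $k\in\N\cup\{\infty\}$ and $d\in\N$. A second countable pro-$p$ group with a
chain of order~$k$ admits a $d$-dimensional $C^k$-Lie group structure over~$\K$.
\end{prop}
\begin{proof}
Let $(G_n)$ be a flag of order~$k$ in our group~$G$, with trivial intersection.
Pick $g_n\in G_n\setminus G_{n+1}$. Each $x\in G$ is uniquely a convergent product
\[
x=g_0^{a_0}g_1^{a_1}g_2^{a_2}\cdots\qquad\mbox{with $a_i\in\{0,\ldots,p-1\}$.}
\]
Put $c(x):=(a_i)_{i\geq0}\in\F_p^{\N_0}$. For two sequences, write $\equiv_n$ if they
agree in all places $i<n$. Then $c(x)\equiv_nc(y)$ if and only if $xG_n=yG_n$.
In particular, $c$ is a homeomorphism. It suffices to show that
\[
\mu(x,y):=c(xy^{-1})-c(x)+c(y)
\]
is $C^k$ in the chart~$c$, for a suitable identification of the topological group
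$\F_p^{\N_0}$ with~$\bO^d$.

Suppose that $m>n$ and $G_n^*\leq G_m$. Then $G_n/G_m$ is central in $G/G_m$ and is
an $\F_p$-vector space with basis $g_n,\ldots,g_{m-1}$. Splitting off the
first~$n$ factors of~$x$, we obtain
\[
c(xu)\equiv_mc(x)+c(u)\qquad\mbox{for $x\in G$ and $u\in G_n$.}
\]
For $u,v\in G_n$, the elements $(xu)(yv)^{-1}$ and $xy^{-1}uv^{-1}$ agree
modulo~$G_m$, and $c(uv^{-1})\equiv_mc(u)-c(v)$. Therefore
\begin{equation}\label{mu}
\mu(xu,yv)\equiv_m\mu(x,y)\qquad\mbox{for $x,y\in G$ and $u,v\in G_n$.}
\end{equation}

Let $b:=de$, so that $\F_q^d\cong\F_p^b$. Grouping the places into consecutive blocks
of length~$b$, we identify $\F_p^{\N_0}$ with $\bO^d$. The sequences that
vanish in the first $bn$ places then form $X^n\bO^d$.
Let $k'\leq k$ be a positive integer, and let $h$ witness that the flag has order~$k'$.
By~(\ref{mu}), the map $\mu\colon\bO^{2d}\to\bO^d$ satisfies the hypothesis of
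Lemma~\ref{flat} for $k'$, with $\omega(n):=\lfloor h(bn)/b\rfloor$.
Hence $\mu$ is $C^{k'}$. The chart does not depend on~$k'$, so this also covers
$k=\infty$.
\end{proof}

\section{Chains with prescribed order}\label{secchain}

We now construct the chains needed for the four parts of the Main Theorem.

\begin{la}\label{chaina}
A pro-$p$ group $G$ that is not finitely generated has a chain of order~$\infty$.
It also has elementary series with arbitrarily prescribed widths.
\end{la}
\begin{proof}
The elementary abelian group $G/\Phi(G)$ is infinite, so $G$ has a flag $(G_n)$ with
$\Phi(G)\leq G_n$ for all~$n$. Then $G_n^*\leq G_m$ for all $n$ and~$m$.
Thus we can take $h(n)=n^2$. Moreover, every subsequence of the flag that starts
with~$G$ is an elementary series.
\end{proof}

\begin{la}\label{chainc}
If a finitely generated pro-$p$ group $G$ has an elementary series $(N_s)$ with
$w_s\to\infty$, then it has a chain of order~$1$.
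\end{la}
\begin{proof}
Let $x_1,\ldots,x_r$ generate~$G$. For $s\geq1$, put
\[
f_s:=\big\lfloor\min\{w_{s-1},w_s\}/(r+3)\big\rfloor
\]
and choose a subgroup $A_s$ with $N_{s+1}\leq A_s\leq N_s$ and $[N_s:A_s]=p^{f_s}$.
All subgroups between $N_{s+1}$ and $N_s$ are normal in~$G$.

The group $N_{s+1}/A_{s+1}$ is central in $G/A_{s+1}$. So the maps
$v\mapsto[v,x_j]A_{s+1}$ are homomorphisms $A_s\to N_{s+1}/A_{s+1}$.
Their common kernel is central modulo $A_{s+1}$, whence $v\mapsto v^pA_{s+1}$ is a
homomorphism from this kernel to $N_{s+1}/A_{s+1}$.
Let $E_s$ be the kernel of the last map. Then
\[
N_{s+1}\leq E_s\leq A_s\,,\qquad E_s^*\leq A_{s+1}\,,\qquad
\log_p[A_s:E_s]\leq(r+1)f_{s+1}\,.
\]
Consider the chain $N_1\geq A_1\geq E_1\geq N_2\geq A_2\geq E_2\geq\cdots$.
We have $A_s^*\leq N_s^*\leq N_{s+1}$ and $E_s^*\leq A_{s+1}$.
The corresponding differences in (\ref{order}), for $k=1$, are at least
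\[
\ell(N_{s+1})-\ell(E_s)\;\geq\;w_s-f_s-(r+1)f_{s+1}\;\geq\;\frac{w_s}{r+3}
\]
for the terms $N_s$ and $A_s$, and equal to
$\ell(A_{s+1})-\ell(N_{s+1})=f_{s+1}$ for the term~$E_s$.
Both bounds tend to infinity.
\end{proof}

The next proposition is the reason why (\ref{expo}) suffices for every finite~$k$.
Passing to an open subgroup pushes commutators far down the series.
It has no such effect on $p$-th powers, so we also change the series, and must
then check that its indices remain large.

\begin{prop}\label{chainb}
Let $U$ be a finitely generated pro-$p$ group with an elementary series $(N_s)$
satisfying~{\rm(\ref{expo})}. For each $k\in\N$, some open subgroup of~$U$ has a chain
of order~$k$.
\end{prop}
\begin{proof}
Choose $\varepsilon>0$ with $w_s\geq\varepsilon\,\ell(N_s)$ for large~$s$.
Then choose an integer $a\geq2$ with $\varepsilon(1+\varepsilon)^{a-2}>k$.\vspace{2mm}

\noindent\emph{Step 1. The open subgroup.}
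For $j\geq1$, let $V_j$ be the intersection of the centralizers in~$U$ of all
sections $N_s/N_{s+j}$. This is a closed normal subgroup, and $V_1=U$.
The three subgroups lemma and~(\ref{pow}) give $V_j^*\leq V_{j+1}$.
If $V_j$ is open, then it is finitely generated, so
$\Phi(V_j)\leq V_{j+1}$ is open. Hence all $V_j$ are open.

Put $V:=V_{2a}$. It contains $\bigcap_sN_s$, and hence contains $N_s$ for large~$s$.
From now on $V$ is the ambient group, and we replace $N_s$ by $N_s\cap V$.
This leaves $w_s$ unchanged for large~$s$ and does not increase
$\ell_s:=\ell(N_s)$. Thus
\begin{equation}\label{Ns}
[N_s,V]\leq N_{s+2a}\ \ (s\geq0),\qquad
w_s\geq\varepsilon\ell_s\,,\ \ \ell_{s+1}\geq(1+\varepsilon)\ell_s\ \ (s\mbox{ large}).
\end{equation}

\noindent\emph{Step 2. The new chain.}
Define a descending sequence of open normal subgroups of~$V$ by
\[
M_s:=V\quad(s\leq0),\qquad M_s:=N_s\,M_{s-a}^p\quad(s\geq1).
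\]
We claim that
\begin{equation}\label{Ms}
[M_s,V]\leq M_{s+2a}\qquad\mbox{for all $s\in\Z$.}
\end{equation}
For $s\leq0$, this follows from $[V,V]\leq N_{2a}$.
Let $s\geq1$ and $Y:=[M_s,V]$. By induction, $[M_{s-a},V]\leq M_{s+a}$.
Using (\ref{pow}) and~(\ref{Ns}), we find
\[
Y\;\leq\;N_{s+2a}\,[M_{s-a},V]^*\;\leq\;N_{s+2a}\,M_{s+a}^*
\;=\;M_{s+2a}\,[M_{s+a},V]\,.
\]
Since $M_{s+a}=N_{s+a}M_s^p$, the same two formulas give
$[M_{s+a},V]\leq N_{s+3a}Y^*$. Hence $Y\leq M_{s+2a}Y^*$, and (\ref{Ms}) follows
from~(\ref{naka}). In particular,
\begin{equation}\label{Mstar}
M_s^*\leq M_{s+a}\,.
\end{equation}

\noindent\emph{Step 3. The indices.}
Let $s>a$ and $P:=M_{s-a}/N_s$. Then $P^p=M_s/N_s$.
By~(\ref{Ms}), the group $P':=[P,P]$ lies in the image of
$M_{s+a}=N_{s+a}M_s^p$. That is, $P'\leq(P^p)^p$.

Thus $P$ is powerful if $p$ is odd. It is also powerful if $p=2$.
To see this, factor out $P^4$, so that $P$ has exponent dividing~$4$.
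Then $P^2$ is generated by elements of order at most~$2$, whence
\[
P'\leq(P^2)^2\leq[P^2,P^2]\leq[P^2,P]\leq(P')^*
\]
by~(\ref{pow}). So $P'=1$ in this quotient, as required.

The subgroup $N_{s-1}/N_s$ of~$P$ is elementary abelian, of rank $w_{s-1}$ when $s$ is large.
By~(F2), we get $w_{s-1}\leq\log_p[M_{s-a}:M_s]$. Hence
\[
w_{s-1}\;\leq\;\ell(M_s)\;\leq\;\ell_s
\]
for large~$s$. In particular $(M_s)_{s\geq0}$ is a chain. By~(\ref{Ns}),
\[
\ell(M_{s+a})\;\geq\;\varepsilon\,\ell_{s+a-1}\;\geq\;
\varepsilon(1+\varepsilon)^{a-2}\,\ell_{s+1}\;\geq\;
\varepsilon(1+\varepsilon)^{a-2}\,\ell(M_{s+1})
\]
for large~$s$. Together with (\ref{Mstar}) and the choice of~$a$, this shows that the chain has
order~$k$.
\end{proof}

\begin{la}\label{chaind}
The free pro-$p$ group $F$ of rank $r\geq2$ has a flag of order $r-1$.
\end{la}
\begin{proof}
Put $\lambda_i:=\ell(D_i)$. By~(F3), $\lambda_{i+1}/\lambda_i\to r$.
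For $i\geq2$ and $D_{i+1}\leq N\leq D_i$, define $N^+:=N^*D_{i+2}$.
This group lies between $D_{i+2}$ and $D_{i+1}$. We have $N^p\leq D_{i+2}$, and the
commutator induces a bilinear map
$D_i/D_{i+1}\times F/D_2\to D_{i+1}/D_{i+2}$. Hence
$\dim N^+/D_{i+2}\leq r\dim N/D_{i+1}$, so that
\[
\ell(N^+)\;\geq\;\lambda_{i+2}-r\big(\lambda_{i+1}-\ell(N)\big)
\;=\;r\,\ell(N)-(r\lambda_{i+1}-\lambda_{i+2})\,.
\]
Since $r\lambda_{i+1}-\lambda_{i+2}=o(\lambda_i)$ and $\ell(N)\geq\lambda_i$, we get
$\ell(N^+)\geq(r-o(1))\,\ell(N)$ as $i\to\infty$, uniformly in~$N$.

We refine $(D_i)$ to a flag recursively, making arbitrary choices above~$D_3$.
Once the terms $N$ between $D_i$ and $D_{i+1}$ have been chosen, the groups $N^+$ are totally
ordered by inclusion. We include them among the terms between $D_{i+1}$ and
$D_{i+2}$. The resulting flag satisfies (\ref{order}) with $k=r-1$ and a function
$h(n)\geq(r-o(1))n$.
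\end{proof}

\section{Obstructions obtained from jets}\label{secobs}

\begin{numba}\label{balls}
Let $G$ be a $C^k$-Lie group over~$\K$ of dimension $d\geq1$, where $k\in\N$.
We use a chart to identify a neighbourhood of~$1$ with a neighbourhood of~$0$
in~$\K^d$, and write $B_n:=X^n\bO^d$ for large~$n$.

The multiplication is strictly differentiable at $(0,0)$, with derivative
$(x,y)\mapsto x+y$. So there is $n_0$ such that, for each $x\in B_{n_0}$, the map
$y\mapsto xy-y$ is a contraction on~$B_{n_0}$. By Banach's fixed point theorem,
\begin{equation}\label{coset}
xB_m=x+B_m\qquad\mbox{for $x\in B_{n_0}$ and $m\geq n_0$.}
\end{equation}
Thus the $B_n$ with $n\geq n_0$ are compact open subgroups, and
$[B_n:B_{n+1}]=q^d$. In particular, $B_{n_0}$ is a second countable pro-$p$ group.
\end{numba}

\begin{numba}\label{jets}
Assume from now on that $G$ is a pro-$p$ group.
If $\varphi(g,x)$ is $C^j$ with $j\geq1$, and $x$ ranges over a ball $B_n$, then
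\[
\varphi(g,x)-\varphi(g,0)=\sum_{i=1}^dx_i\,\varphi_i(g,x)
\]
with $C^{j-1}$-maps $\varphi_i$. Indeed, we can change one coordinate at a time and
express the increments by $\varphi^{[1]}$.
Apply this $k$ times to $\varphi(g,x)=gxg^{-1}$. As $G$ is compact, we obtain
\begin{equation}\label{taylor}
gxg^{-1}=T_g(x)+o(\|x\|^k)\qquad\mbox{uniformly in $g\in G$.}
\end{equation}
Here $T_g$ is a polynomial map of degree at most~$k$, without constant term,
whose coefficients depend continuously on~$g$.

Such a polynomial is determined by (\ref{taylor}). Hence substitution of
$T_{g^{-1}}$ defines a continuous linear representation of~$G$ on the
finite-dimensional space $\K[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^{k+1}$.
Its kernel is
\[
J_k:=\{g\in G\colon T_g(x)=x\}\,.
\]
The map $x\mapsto x^p$, with the power taken in~$G$, has derivative $p\cdot{\rm id}=0$ at~$0$.
So $\|x^p\|=o(\|x\|)$, and $\|x^p\|=O(\|x\|^2)$ if $k\geq2$.
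In view of (\ref{coset}) and~(\ref{taylor}), there is an integer-valued function $f$ with
$f(n)\to\infty$ and $1\leq f(n)\leq n$ such that, for large~$n$,
\begin{equation}\label{est}
[J_k,B_n]\leq B_{kn+f(n)}\,,\qquad B_n^p\leq B_{n+f(n)}\,.
\end{equation}
In particular, $J_k$ normalizes $B_n$ for large~$n$.
If $k\geq2$, there is also an integer $\gamma\geq0$ such that, for large~$n$,
\begin{equation}\label{est2}
B_n^p\leq B_{2n-\gamma}\,.
\end{equation}
\end{numba}

\begin{la}\label{series}
Suppose that $J_k$ is open. Then $J_k$ has an elementary series with
$w_s\to\infty$. If $k\geq2$, it has one satisfying~{\rm(\ref{expo})}.
\end{la}
\begin{proof}
Start with a large integer $m_0$ and put $m_{s+1}:=m_s+f(m_s)$.
By~(\ref{est}), the groups $B_{m_s}/B_{m_{s+1}}$ are elementary abelian and central in
$J_k/B_{m_{s+1}}$. Their dimensions $de\,f(m_s)$ tend to infinity.
We obtain an elementary series by inserting a chief series of $J_k/B_{m_0}$ at the top.

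If $k\geq2$, take $m_{s+1}:=2m_s-\gamma$ instead and use (\ref{est}) and~(\ref{est2}).
The quotient in (\ref{expo}) then tends to~$1$.
\end{proof}

\begin{la}\label{count}
Let $P$ be a finite $p$-group generated by $r$ elements, and let $Z$ be a central
subgroup of exponent~$t$. Then $|P|\leq(t\,[P:Z])^r$.
\end{la}
\begin{proof}
Let $x_1,\ldots,x_r$ be generators, and let $o_i$ be the order of $x_iZ$ in $P/Z$.
The element $x_i$ has order at most $to_i$, so $|P/[P,P]|\leq\prod_ito_i$.
The number of commutators $[g,x_i]$ is
\[
[P:C_P(x_i)]\;\leq\;[P:\langle x_i\rangle Z]\;=\;[P:Z]/o_i\,.
\]
By~(F1), $|[P,P]|\leq\prod_i[P:Z]/o_i$. Multiply the two estimates.
\end{proof}

\begin{prop}\label{gens}
If $J_k$ contains an open subgroup $J$ of~$G$ that is generated by $r$ elements, then
$k<r$.
\end{prop}
\begin{proof}
For large~$n$, put $m:=kn+f(n)$, $P:=J/B_m$ and $Z:=B_n/B_m$.
By~(\ref{est}), $Z$ is central in~$P$.
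The exponent of $Z$ is bounded independently of~$n$. For $k=1$ this follows
from~(\ref{est}). For $k\geq2$ it follows by iterating~(\ref{est2}), since $m\leq(k+1)n$.

There is a constant $C$ with $|P|=Cq^{dm}$ and $[P:Z]=Cq^{dn}$.
Lemma~\ref{count} now yields
\[
kn+f(n)\leq rn+O(1)\,.
\]
Since $f(n)\to\infty$, this forces $k<r$.
\end{proof}

So far the dimension was arbitrary. The following observation is special to
dimension one.

\begin{la}\label{dimone}
If $d=1$, then $J_k$ contains every element of infinite order, and $J_1=G$.
\end{la}
\begin{proof}
Suppose that $g\notin J_k$, and let $\alpha x^i$ be the lowest non-zero term of
the polynomial $T_g(x)-x$. Since $i\leq k$, formula (\ref{taylor}) gives
\[
|gxg^{-1}-x|=|\alpha|\,|x|^i
\]
for all small $x\in\K$. Hence the centralizer of~$g$ is discrete, and thus finite,
since $G$ is compact. So $g$ has finite order.

If $g$ has finite order, then $T_g'(0)\in\K^\times$ is a root of unity of
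$p$-power order, and hence equals~$1$. This proves $J_1=G$.
\end{proof}

\section{Proof of the Main Theorem}

In each part, existence will follow from Proposition~\ref{realize}, which applies in
every dimension $d\geq1$. This proves the final assertion of the theorem.

\begin{numba}
{\bf Proof of (a).}
If $G$ is not finitely generated, apply Lemma~\ref{chaina} and
Proposition~\ref{realize}.

Conversely, suppose that $G$ is a finitely generated, one-dimensional smooth Lie
group. The closed normal subgroup $J:=\bigcap_{k\in\N}J_k$ contains all elements of
infinite order, by Lemma~\ref{dimone}. So $G/J$ is a torsion group, and it is finite
by~(F4). Hence $J$ is open, and it is generated by some finite number $r$ of elements.
Proposition~\ref{gens} gives $k<r$ for all $k\in\N$, a contradiction.\Punkt
\end{numba}

If $G$ is not finitely generated, then both sides of the equivalences in (b) and~(c)
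hold, by (a) and Lemma~\ref{chaina}. For these two parts we may therefore assume that $G$ is
finitely generated.

\begin{numba}
{\bf Proof of (b).}
If an open subgroup has a series satisfying~(\ref{expo}), apply
Propositions~\ref{chainb} and~\ref{realize}.

Conversely, let $U$ be an open subgroup that is a one-dimensional $C^k$-Lie group,
and form $J_k$ in~$U$. By Lemma~\ref{dimone} and~(F4), the group $U/J_k$ is finite.
Lemma~\ref{series} provides the required series of the open subgroup~$J_k$.\Punkt
\end{numba}

\begin{numba}
{\bf Proof of (c).}
The condition is sufficient by Lemma~\ref{chainc} and Proposition~\ref{realize}.
It is necessary by Lemma~\ref{series}, since $J_1=G$ by Lemma~\ref{dimone}.\Punkt
\end{numba}

\begin{numba}
{\bf Proof of (d).}
If $1\leq k<r$, apply Lemma~\ref{chaind} and Proposition~\ref{realize}.
Conversely, suppose that the free pro-$p$ group $F$ of rank~$r$ is a one-dimensional
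$C^k$-Lie group. By~(a), $k$ is finite. As $F$ is torsion-free, Lemma~\ref{dimone} gives
$J_k=F$. Hence $k<r$ by Proposition~\ref{gens}.\Punkt
\end{numba}

\section{Higher dimensions and examples}

\begin{thm}\label{higher}
Let $k\in\N$ and let $G$ be a pro-$p$ group that is a $C^k$-Lie group over~$\K$ of
positive dimension. Then at least one of the following holds:
\begin{itemize}
\item[\rm(i)]
an open subgroup of $G$ admits a one-dimensional $C^k$-Lie group structure;
\item[\rm(ii)]
there is a continuous homomorphism $G\to\GL_n(\K)$ with infinite image, for some~$n$.
\end{itemize}
\end{thm}
\begin{proof}
If $J_k$ is not open, the representation in {\bf\ref{jets}} has infinite image.
If $J_k$ is open, then (i) follows from Lemma~\ref{series} and part (b) or~(c) of the Main
Theorem.
\end{proof}

Recall that an infinite pro-$p$ group is \emph{hereditarily just infinite} if every
non-trivial closed normal subgroup of every open subgroup is open.

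\begin{cor}\label{hji}
Let $\K=\F_p(\!(X)\!)$ and $k\in\N$. A hereditarily just infinite pro-$p$ group $G$ is
locally isomorphic to a $C^k$-Lie group over~$\K$ if and only if one of the
following holds:
\begin{itemize}
\item[\rm(i)]
some open subgroup has an elementary series that satisfies $w_s\to\infty$ if $k=1$,
and satisfies {\rm(\ref{expo})} if $k\geq2$;
\item[\rm(ii)]
$G$ is locally isomorphic to ${\bf H}(E)$, for a local field $E$ of characteristic~$p$ and an
absolutely simple, simply connected algebraic $E$-group~${\bf H}$.
\end{itemize}
\end{cor}
\begin{proof}
The group $G$ is finitely generated, and hence second countable.
Condition (i) is sufficient by the Main Theorem. Condition (ii) is sufficient because $E$ is a finite
extension of a copy of~$\K$, which makes ${\bf H}(E)$ a $\K$-analytic Lie group.

Conversely, suppose that an open subgroup $U$ is a $C^k$-Lie group and that (i) fails.
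By Theorem~\ref{higher}, $U$ has a continuous representation with infinite image.
Its kernel is not open, so it is faithful. Shrinking~$U$, we may assume that the Zariski closure of the
image is connected.

If this closure were solvable, $U$ would have an open subgroup isomorphic to~$\Z_p$.
Then $[B_n:B_n^p]=p$ for large~$n$, contrary to~(\ref{est}).
So, over a finite extension of~$\K$, the closure has an absolutely simple adjoint quotient.
The image of $U$ in this quotient is compact and Zariski dense. In particular it is infinite, and
hence isomorphic to~$U$.

By Pink's theorem \cite[Theorem~0.2]{Pin}, the closed commutator subgroup of such a
group is the image of a compact open subgroup of some ${\bf H}(E)$ as in~(ii), under a
continuous homomorphism with finite kernel. Since $[U,U]$ is non-trivial, it is open in~$U$. Thus (ii)
holds.
\end{proof}

\begin{example}
The conditions in the Main Theorem pass from a quotient to the group itself,
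because an elementary series can be pulled back.
Let $G$ be a second countable pro-$p$ group with an open subgroup that maps onto a
non-abelian free pro-$p$ group. By (b) and~(d), $G$ is locally a $C^k$-Lie group of every positive
dimension, for every finite~$k$.
\end{example}

\begin{example}\label{wreath}
Let $R:=\F_p[\![\Z_p^2]\!]$, with augmentation ideal~$I$, and let $G:=R\rtimes\Z_p^2$.
The subgroups $N_s:=I^s\rtimes p^s\Z_p^2$ form an elementary series with $w_s=s+3$.
So $G$ is a one-dimensional $C^1$-Lie group.

Every open subgroup $U$ is finitely generated and metabelian.
The number of generators of the $i$-th lower central factor of~$U$ is therefore
bounded by a polynomial in~$i$. For an elementary series $(N'_s)$ of~$U$, the quotient $U/N'_s$ has class
at most~$s$ and exponent at most~$p^s$. Hence $\ell(N'_s)$ is bounded by a polynomial in~$s$,
and (\ref{expo}) fails. Thus no open subgroup of~$G$ is a one-dimensional $C^2$-Lie group.
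\end{example}

\begin{numba}
We indicate what this means for the two problems at the end of~\cite{Glo}.
They ask whether a smooth Lie group, resp.\ a $C^n$-Lie group, has an open subgroup with a compatible
analytic, resp.\ $C^{n+1}$, structure.
One-dimensional analytic groups are locally abelian \cite{La2}, and compatible structures have
the same dimension. So part~(a), applied to any group that is not virtually abelian, answers the first
question negatively. Example~\ref{wreath} does the same for the second question when $n=1$.
For $n\geq2$ and dimension one, part~(b) gives a positive answer if the new structure is only required to
be compatible with the topology.
\end{numba}

Two questions are left open by our methods.

\begin{problem}
{\rm Does every infinite, finitely generated pro-$p$ group that is a smooth $\K$-Lie group
have a continuous linear representation over~$\K$ with infinite image?}
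\end{problem}

\begin{problem}
{\rm Does every Golod--Shafarevich pro-$p$ group have an open subgroup with an elementary
series satisfying~(\ref{expo})?}
\end{problem}

\end{document}
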